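# Minimisers of convex processes without uniform convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central result of Hjort and Pollard (1993) says that the minimiser of a convex random function is close to the minimiser of a quadratic that approximates it pointwise. The usual proofs begin by making the approximation uniform. We give a short proof in which that step does not occur. If the two minimisers are far apart, then the approximation must be bad on a set of substantial volume, and Fubini's theorem shows that this is unlikely.

The theorem is obtained under its original assumptions, in every dimension, together with the asymptotic normality of convex minimisation estimators. The argument also applies to some non-convex criterion functions, for which uniform convergence can fail.

**Key words:** *argmin, asymptotic normality, convexity, M-estimation, pointwise convergence, volume comparison*

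## 1. Introduction

This paper gives an elementary proof of the Basic Corollary of Hjort and Pollard (1993), the result behind their limit theorems for quantiles and for least absolute deviation, logistic and Cox regression. Related convexity methods are found in Andersen and Gill (1982), Haberman (1989), Pollard (1991) and Niemiro (1992).

The established proof has two stages. First comes the convexity lemma, by which pointwise convergence in probability of convex functions is uniform on compact sets. Andersen and Gill (1982) derive it, through diagonal subsequences, from Theorem 10.8 of Rockafellar (1970), which rests in turn on a common Lipschitz bound. Pollard (1991) proves it with a fine grid and separate upper and lower bounds between the grid points. The second stage uses the uniform approximation to confine the minimiser to a small ball. Brunel (2025, Section 2.1) is a recent account with the same two stages. The broader argmin theorems of Geyer (1996), Kato (2009) and Ferger (2021) also pass through convergence of the whole function, either locally uniform or epigraphical.

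We have two purposes. (i) The main one is to remove the first stage without making the second any harder. One comparison of volumes replaces both, so no grids, subsequences, Lipschitz bounds or subgradients are needed to control the remainder. The proof is complete in this section, and Section 2 derives the limit theorems for estimators. (ii) The other, taken up in Section 3, is to show that the same proof tolerates weaker assumptions.

The ingredients are old. Shrinking a set towards a minimiser while keeping track of its volume is familiar from the analysis of the centre of gravity method in convex optimisation; see Bubeck (2015, Theorem 2.1). Integrating pointwise convergence in probability is also standard, and Hjort and Pollard do it for another purpose in their Lemma A3. We know of no earlier proof of the argmin theorem that combines the two.

Functions are real valued on $\mathbb R^p$ until Section 3C. We write ${\rm vol}$ for Lebesgue measure and $|\cdot|$ for Euclidean length. Given a norm $\|\cdot\|$, the closed ball with centre $\beta$ and radius $\delta>0$ is $B(\beta,\delta)$.

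A convex random function $A(s)$ is automatically jointly measurable in $s$ and the sample point. Indeed, convex functions of one variable are continuous, so $A(s)$ is the iterated limit of $A(\lfloor k_1s_1\rfloor/k_1,\ldots,\lfloor k_ps_p\rfloor/k_p)$ as the integers $k_j$ tend to infinity one at a time.

**Lemma 1: From distance to volume.** *Let $A(s)=\frac12\|s-\beta\|^2+c+r(s)$ be convex, with a minimiser $\alpha$ such that $\|\alpha-\beta\|\ge6\delta$. Then the set*
$$E=\{s\in B(\beta,4\delta)\colon |r(s)|\ge\tfrac12\delta^2\}$$
*has volume at least $v_\delta={\rm vol}\,B(0,\delta)/(1+2^p)$.*

**Proof:** Move every point towards $\alpha$ by the map
$$T(s)=(1-\lambda)s+\lambda\alpha,\qquad\text{where }\lambda=3\delta/\|\alpha-\beta\|\le\tfrac12 .$$
Take $s\in B(\beta,\delta)$. In
$$T(s)-\beta=\lambda(\alpha-\beta)+(1-\lambda)(s-\beta)$$
the first term has norm $3\delta$ and the second has norm at most $\delta$. Hence $2\delta\le\|T(s)-\beta\|\le4\delta$. Since $A$ is convex and $\alpha$ is a minimiser, $A(T(s))\le A(s)$, which gives
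$$r(s)-r(T(s))\ge\tfrac12\|T(s)-\beta\|^2-\tfrac12\|s-\beta\|^2\ge\tfrac32\delta^2. \tag{1.1}$$
So at least one of $s$ and $T(s)$ belongs to $E$. Thus $B(\beta,\delta)$ is covered by $E$ and $T^{-1}(E)$, and the latter set has volume $(1-\lambda)^{-p}\,{\rm vol}\,E\le2^p\,{\rm vol}\,E$. $\square$

**Theorem 1 (the Basic Corollary of Hjort and Pollard).** *Let*
$$A_n(s)=\tfrac12s'Vs+U_n's+C_n+r_n(s)$$
*be convex random functions. Here $V$ is a symmetric positive definite matrix, $U_n=O_p(1)$, the $C_n$ are any random variables, and $r_n(s)\to_p0$ for every fixed $s$. If $\alpha_n$ minimises $A_n$, then*
$$\alpha_n=-V^{-1}U_n+o_p(1).$$
*In particular, $U_n\to_dU$ implies $\alpha_n\to_d-V^{-1}U$.*

**Proof:** Put $\|s\|=(s'Vs)^{1/2}$ and $\beta_n=-V^{-1}U_n$. Completing the square gives $A_n(s)=\frac12\|s-\beta_n\|^2+c_n+r_n(s)$, with $c_n$ free of $s$. Fix positive $\delta$ and $M$, and let
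$$W_n={\rm vol}\{s\in B(0,M+4\delta)\colon|r_n(s)|\ge\tfrac12\delta^2\}.$$
If $\|\beta_n\|\le M$ and $\|\alpha_n-\beta_n\|\ge6\delta$, then $W_n\ge v_\delta$ by Lemma 1. Markov's inequality and Fubini's theorem therefore give
$$\Pr\{\|\alpha_n-\beta_n\|\ge6\delta\}\le\Pr\{\|\beta_n\|>M\}+\frac1{v_\delta}\int_{B(0,M+4\delta)}\Pr\{|r_n(s)|\ge\tfrac12\delta^2\}\,{\rm d}s. \tag{1.2}$$
The integrand is at most one and tends to zero at every $s$, so the integral tends to zero. Since $\beta_n=O_p(1)$, letting $M\to\infty$ after $n\to\infty$ proves that $\alpha_n-\beta_n\to_p0$. The last assertion follows by Slutsky's lemma. $\square$

The usual proof needs uniformity because it evaluates $r_n$ at points that depend on the data, while the hypothesis concerns fixed points. In Lemma 1 a whole ball of points is tested at once. The position of the bad set still depends on the data, but only its volume enters (1.2).

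## 2. Limit theorems for estimators

We now recover Theorems 2.1 and 2.2 of Hjort and Pollard. The reduction to Theorem 1 is theirs, and is included to make the account complete.

### 2A. Identically distributed observations

Let $Y,Y_1,Y_2,\ldots$ be i.i.d., let $g(y,\theta)$ be convex in $\theta$, and let $\hat\theta_n$ minimise $\sum_{i\le n}g(Y_i,\theta)$.

**Theorem 2.1.** *Assume that*
$$g(y,\theta_0+t)-g(y,\theta_0)=D(y)'t+R(y,t),$$
*where $D(Y)$ has mean zero and finite covariance matrix $K$. Assume also that, as $t\to0$,*
$${\rm E}\,R(Y,t)=\tfrac12t'Jt+o(|t|^2)\quad\text{and}\quad{\rm Var}\,R(Y,t)=o(|t|^2), \tag{2.1}$$
*with $J$ symmetric and positive definite. Then*
$$\sqrt n(\hat\theta_n-\theta_0)=-J^{-1}n^{-1/2}\sum_{i\le n}D(Y_i)+o_p(1)\to_d{\rm N}_p\{0,J^{-1}KJ^{-1}\}.$$

**Proof:** The vector $\sqrt n(\hat\theta_n-\theta_0)$ minimises the convex function
$$\sum_{i\le n}\{g(Y_i,\theta_0+s/\sqrt n)-g(Y_i,\theta_0)\}=\tfrac12s'Js+U_n's+r_n(s), \tag{2.2}$$
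where
$$U_n=n^{-1/2}\sum_{i\le n}D(Y_i),\qquad r_n(s)=\sum_{i\le n}R(Y_i,s/\sqrt n)-\tfrac12s'Js.$$
For fixed $s$, both the mean and the variance of $r_n(s)$ are $n\,o(1/n)$ by (2.1), so $r_n(s)\to_p0$. The central limit theorem gives $U_n\to_d{\rm N}_p\{0,K\}$, and Theorem 1 applies. $\square$

### 2B. Independent observations

Now let the $Y_i$ be independent, and let $\hat\theta_n$ minimise $\sum_{i\le n}g_i(Y_i,\theta)$, each term being convex in $\theta$. Write
$$g_i(y,\theta_0+t)-g_i(y,\theta_0)=D_i(y)'t+R_i(y,t),\qquad{\rm E}\,D_i(Y_i)=0.$$

**Theorem 2.2.** *Assume that $n^{-1}\sum_{i\le n}{\rm Var}\,D_i(Y_i)\to K$, and that for every $s$*
$$\sum_{i\le n}{\rm E}\,R_i(Y_i,s/\sqrt n)\to\tfrac12s'Js\quad\text{and}\quad\sum_{i\le n}{\rm Var}\,R_i(Y_i,s/\sqrt n)\to0,$$
*with $J$ symmetric and positive definite. Then*
$$\sqrt n(\hat\theta_n-\theta_0)=-J^{-1}n^{-1/2}\sum_{i\le n}D_i(Y_i)+o_p(1).$$
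*If the vectors $n^{-1/2}D_i(Y_i)$ satisfy Lindeberg's condition, the limit distribution is ${\rm N}_p\{0,J^{-1}KJ^{-1}\}$.*

**Proof:** Use (2.2) with $g_i,D_i,R_i$ in place of $g,D,R$. The mean and variance of $r_n(s)$ again tend to zero. Also $U_n=O_p(1)$, since it has mean zero and bounded covariance matrix. Theorem 1 gives the representation, and Lindeberg's theorem gives the limit. $\square$

## 3. Further consequences of the argument

### 3A. Existence, and approximate minimisers

Lemma 1 remains true if the point $\alpha$, instead of minimising $A$, only satisfies
$$A(\alpha)\le\inf_{B(\beta,\delta)}A+\delta^2.$$
Convexity then gives $A(T(s))\le A(s)+\frac12\delta^2$ on $B(\beta,\delta)$. In place of (1.1) we get $r(s)-r(T(s))\ge\delta^2$, which still puts $s$ or $T(s)$ in $E$.

Consequently, on the event $\{\|\beta_n\|\le M,\ W_n<v_\delta\}$,
$$A_n(s)>\inf_{B(\beta_n,\delta)}A_n+\delta^2\quad\text{whenever }\|s-\beta_n\|\ge6\delta.$$
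On this event the continuous function $A_n$ attains its minimum, and every point whose value is within $\delta^2$ of the minimum lies in $B(\beta_n,6\delta)$. So a minimiser exists with probability tending to one, and Theorem 1 holds for any $\alpha_n$ with $A_n(\alpha_n)\le\inf A_n+o_p(1)$. The event makes no reference to $\alpha_n$, so non-measurable choices are covered too, in outer probability.

### 3B. Random matrices

Hjort and Pollard note that $V$ may be replaced by random matrices $V_n\to_pV$. The proof above does not need $V_n$ to converge. It suffices that $V_n$ be symmetric, with eigenvalues bounded away from zero and infinity in probability.

To see this, put $\beta_n=-V_n^{-1}U_n$ when the inverse exists. Consider the event that all eigenvalues lie in $[M^{-2},M^2]$ and $|\beta_n|\le M$. Its complement has arbitrarily small probability for large $n$, provided $M$ is large. On this event the norm $\|s\|=(s'V_ns)^{1/2}$ lies between $|s|/M$ and $M|s|$.

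Given $\varepsilon>0$, take $\delta=\varepsilon/(6M)$. If also $|\alpha_n-\beta_n|\ge\varepsilon$, then Lemma 1 gives
$${\rm vol}\{s\colon|s|\le M+4M\delta,\ |r_n(s)|\ge\tfrac12\delta^2\}\ge\frac{{\rm vol}\{s\colon|s|\le\delta/M\}}{1+2^p}.$$
The expectation of the left side tends to zero as before, while the right side is a positive constant. Hence $\alpha_n-\beta_n\to_p0$.

### 3C. Restricted domains

If $\theta$ ranges over an open convex set $\Theta$ containing $\theta_0$, the function (2.2) is defined on $\sqrt n(\Theta-\theta_0)$. This convex set contains $B(0,M+4\delta)$ for all large $n$, and the proof is unchanged.

Theorem 1 also holds when every $A_n$ is defined on a fixed open convex set $\mathcal S$, provided $\beta_n\in\mathcal S$ with probability tending to one. The map $T$ takes $\mathcal S$ into itself, so all sets in the proof may be intersected with $\mathcal S$. The numerator of $v_\delta$ is then replaced by the minimum of ${\rm vol}(B(\beta,\delta)\cap\mathcal S)$ over $\beta\in\overline{\mathcal S}\cap B(0,M)$. This is the minimum of a positive continuous function on a compact set, and so is positive.

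### 3D. Criterion functions that are not convex

Apart from measurability, Section 1 used convexity only for the inequality $A(T(s))\le A(s)$. Theorem 1 and the bound (1.2) therefore hold for all jointly measurable $A_n$ such that
$$A_n((1-\lambda)s+\lambda\alpha_n)\le A_n(s)\quad\text{for all }s\text{ and all }0\le\lambda\le1. \tag{3.1}$$
This says that the non-empty sublevel sets are star-shaped about $\alpha_n$, a property known in optimisation as star quasiconvexity (Khanh and Lara, 2025). Every quasiconvex function with a minimiser has it.

The convexity lemma is false for this class. In polar coordinates $(\rho,\phi)$ on the plane, with $0\le\phi<2\pi$, let
$$A_n=\tfrac12\rho^2\{1+h_n(\phi)\},$$
where $h_n$ is continuous and nonnegative, has maximum $n$, and vanishes outside $(1/n,2/n)$. Then (3.1) holds with $\alpha_n=0$. The remainder $r_n=\frac12\rho^2h_n(\phi)$ is eventually zero at each fixed point, yet its supremum over the unit disc is $n/2$. The proof in Section 1 thus applies in cases where the first stage of the usual proof fails.
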